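\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hfill$\blacksquare$\medskip}
\newenvironment{proof-of-lemma}{\noindent{\em Proof of Lemma:~~}}{\hfill$\square$\medskip}

\title{The Price of Determinism in Source Coding with Uncertain Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-way source coding when the priors of the sender and the receiver
agree only up to a factor $\alpha$ and no shared randomness is available.
Haramaty and Sudan asked how the encoding length must then depend on the number
$N$ of possible messages, and gave an error-free scheme using
$O(H(P)+\log\alpha+\log\log N)$ bits. We make progress from both sides. First,
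for every $k\ge1$ we give an error-free deterministic scheme, valid for all
priors, of length $(2\alpha\log 2k)^{O(k)}(H(P)+1)+3\log^{(k+2)}N$. For fixed
$\alpha$, the $\log\log N$ term can thus be replaced by any iterated logarithm
at a constant-factor cost, or traded for a factor that depends only on
$\log^*N$. Second, we prove that a dependence on $N$ is unavoidable as soon as
the permitted disagreement tends to infinity, however slowly, on messages of
vanishing probability. This lower bound places no restriction on the encoder,
and it fails when randomness is shared. If the ideal code lengths of the two
priors agree up to a factor $1+\delta$ and an additive constant, it shows that
sources of constant entropy need $2^{\Omega(\log^*N)}$ bits. We do not settle
whether $N$ can be eliminated entirely when the disagreement is bounded by a
constant on every message.
\end{abstract}

\section{Introduction}
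Shannon~\cite{shannon48} showed that a message drawn from a distribution $P$
can be conveyed in about $H(P)$ bits, provided that both parties know $P$.
Human speakers, and programs that learn their models from data, can only hope to
agree on $P$ approximately. Juba, Kalai, Khanna and Sudan~\cite{jkks11} modeled
this by giving the receiver a prior $Q$ that is within a factor $\alpha$ of $P$
on every message. They showed that $H(P)+2\log\alpha+O(1)$ bits suffice, and
Braverman and Juba~\cite{bj19} proved that the $2\log\alpha$ is necessary up to
lower-order terms.

These results assume that two parties who cannot agree on a prior nevertheless
agree perfectly on a long random string, chosen independently of their priors.
Haramaty and Sudan~\cite{hs16} asked what happens without this assumption. A new
parameter then appears, the number $N$ of possible messages. Their error-free
deterministic scheme pays an additive $O(\log\log N)$. Their second scheme
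depends on $N$ only through $\log^*N$, but it sometimes fails, and its length is
exponential in the entropy. The known lower bounds that grow with
$N$~\cite{hs16,golowich18} concern encoders that see only part of their own
prior. Braverman and Juba list the true dependence on $N$ among their open
problems.

In this work we show that the $\log\log N$ term is far from necessary. For
every $k\geq 1$ there is an error-free deterministic scheme with encoding length
\[
(2\alpha\log 2k)^{O(k)}\,(H(P)+1)+3\log^{(k+2)}N ,
\]
where $\log^{(j)}$ is the $j$-fold iterated logarithm. Taking $k=\log^*N$ gives
a scheme that never errs, is linear in the entropy, and depends on $N$ only
through $\log^*N$.

We also show that the dependence on $N$ cannot be removed once the model is
relaxed in the following mild way. Let the priors differ by a factor
$\gamma(s)$ on messages of probability $2^{-s}$, so that the original model is
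the case of constant $\gamma$. If $\gamma$ grows slowly, the scheme of Juba et
al.\ is almost unaffected. But if $\gamma(0)>1$ and $\gamma$ tends to infinity
{\em at any rate whatsoever}, then every deterministic scheme spends unboundedly
many bits, as $N$ grows, on sources of bounded entropy. Deterministic schemes
pay for the worst disagreement between the priors, no matter how improbable the
messages on which it occurs. Our argument stops short of constant $\gamma$,
which is the form in which Haramaty and Sudan posed their question; we explain
why in Section~\ref{future-sec}.

The lower bound attaches a two-player game to each short codeword. The players
take turns building the low-probability part of a prior, and one of them tries
to make the encoder output that codeword. If the other player wins all of these
games, the winning strategies combine into a prior that requires a long
codeword. Otherwise, we play two winning strategies against each other to get
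two close priors that use one codeword for different messages. This is an
adaptation of the determinacy method of Marks~\cite{marks16}. Brandt et
al.~\cite{bcggrv21} used that method with the shift graph as a target, as we do,
for colorings of bounded-degree trees.

For the upper bound, we view a message as a path in a binary tree, which the
receiver tries to follow by always moving to the heavier child. The sender
transmits only the depths at which this rule might go wrong. There are few such
depths, and the priors on messages induce close priors on depths, so we can
recurse on a universe of size $\log N$. The recursion on positions of
disagreement goes back to Cole and Vishkin~\cite{cv86}, and a related recursion
on lengths of common prefixes appears in differential privacy~\cite{bnsv15}.
Our counting uses the light-edge argument of Sleator and Tarjan~\cite{st83}.

\subsection{Aside: why not the shift graph alone?}
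There is a tempting way to prove a lower bound. Let the likely messages form a
window of an increasing sequence, with probabilities that fall off from its
center. Sliding the window by one place changes the likeliest message and moves
each probability only a little. A short code would then color the windows so
that consecutive ones differ, and Ramsey theory forbids this when $N$ is large.

The flaw is that the message entering the window cannot come from nowhere. It
must already have almost the same probability before the slide, and so must its
successor, and so on down to probabilities of order $1/N$. An encoder that looks
$O(\log^*N)$ places ahead in this queue can color the windows with a constant
number of colors by the method of Cole and Vishkin. This is why earlier lower
bounds limit what the encoder sees. The purpose of our games is to hide the
queue, at every scale of probability, from an encoder that sees everything.

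\section{The Model and Prior State of the Art}
Let $M$ be a set of $N$ messages and $\Delta(M)$ the set of distributions on
$M$. Logarithms are to base $2$. Define towers by $T_0(x)=x$ and
$T_{k+1}(x)=2^{T_k(x)}$. We write $\log^{(k)}N$ for the least real $x\ge1$ with
$T_k(x)\geq N$, and $\log^*N$ for the least $k$ with $\log^{(k)}N=1$.

\begin{definition}[Close priors]
A {\em tolerance} is a nondecreasing function $\gamma:[0,\infty)\to[1,\infty)$.
Priors $P,Q\in\Delta(M)$ are {\em $\gamma$-close} if for all $m\in M$ and
$s\geq0$,
\[
\max\{P(m),Q(m)\}\geq 2^{-s}\quad\Longrightarrow\quad
\frac{P(m)}{\gamma(s)}\leq Q(m)\leq\gamma(s)P(m).
\]
When $\gamma$ is a constant $\alpha$ we say {\em $\alpha$-close}, recovering the
notion of Juba et al.~\cite{jkks11}.
\end{definition}

The sender, Alice, holds $P$ and a message $m$. The receiver, Bob, holds $Q$.
Both know $M$ and the tolerance.

\begin{definition}[Deterministic uncertain priors coding]
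A {\em deterministic scheme} is a pair of functions
$E:M\times\Delta(M)\to\{0,1\}^*$ and $D:\{0,1\}^*\times\Delta(M)\to M$. It is
{\em error-free} for $\gamma$-close priors if $D(E(m,P),Q)=m$ for all $m$ and
all $\gamma$-close $P,Q$. It has {\em error $\epsilon$} if, for each such pair,
this equation fails with probability at most $\epsilon$ when $m$ is drawn from
$P$. Its {\em encoding length} on $P$ is $\sum_mP(m)\,|E(m,P)|$.
\end{definition}

With shared randomness, $N$ plays no role. We recall the scheme of Juba et al.,
which builds on a technique of Braverman and Rao~\cite{br14}, in a form that
covers any tolerance. Let $s=\log 1/P(m)$ and $s'=s+\log\gamma(s)$. Any $m'$
with $Q(m')\geq Q(m)$ has $Q(m')\geq2^{-s'}$, and hence
$P(m')\geq2^{-s'}/\gamma(s')$. There are at most $2^{s'}\gamma(s')$ messages
this likely under $P$. The shared randomness assigns an infinite string to each
message, and Alice sends the shortest prefix of the string for $m$ that
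separates it from those messages. Bob outputs the likeliest message consistent
with this prefix. The expected length is at most
\begin{equation}\label{rand-eq}
s+\log\gamma(s)+\log\gamma(s')+O(1).
\end{equation}
For constant tolerance this gives $H(P)+2\log\alpha+O(1)$ bits. For
$\gamma(s)=\alpha2^{\delta s}$ it gives
$(1+\delta)^2H(P)+(2+\delta)\log\alpha+O(1)$ bits. Canonne et al.~\cite{cgms17}
showed that for constant tolerance, noisy copies of the random string already
suffice for positive-error coding with length independent of $N$.

Without randomness, the following bounds were known for general priors.

\begin{theorem}[Haramaty and Sudan~\cite{hs16}]\label{hs-thm}
For $\alpha$-close priors with $\alpha\geq2$ there are deterministic schemes of
the following kinds.
\begin{enumerate}
\item An error-free scheme with encoding length $O(H(P)+\log\alpha+\log\log N)$.
\item For each $\epsilon>0$, a scheme with error $\epsilon$ and encoding length
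$2^{O(H(P)/\epsilon+\log\alpha\cdot\log^*N)}$.
\end{enumerate}
\end{theorem}

The second scheme colors chains of nested sets, which record the messages lying
in the first few scales of probability below $P(m)$.
Golowich~\cite{golowich18} sharpened the upper and lower bounds for such
colorings. The lower bounds are iterated logarithms of $N$ in which the number
of iterations grows with the length of the chain, so they say nothing about an
encoder that reads all of $P$. Mismatched models have also been studied
recently in compression with language models~\cite{at26,ht26}, where one codes
a sequence of tokens from a fixed alphabet.

\section{The Price of Determinism}
We first prove the lower bound for growing tolerances, and then give the new
scheme for constant tolerance. The two arguments are independent.

\subsection{Lower bound for slowly growing uncertainty}\label{lb-sec}
Given a tolerance $\gamma$, define
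\[
s_0=0,\qquad s_{i+1}=s_i+\tfrac12\log\gamma(s_i).
\]
Thus $2^{-s_i}$ is the probability reached after $i$ steps that each use half of
the permitted disagreement, on a logarithmic scale.

\begin{theorem}\label{lb-thm}
Let $\gamma$ be a tolerance with $\gamma(0)>1$. There are positive constants
$p$, $h$ and $\ell_0$, depending only on $\gamma(0)$, with the following
property. Suppose that the integers $\ell\geq\ell_0$ and $t\geq1$ satisfy
\[
\gamma(s_{t-1})\geq4^{\ell+1}\qquad\mbox{and}\qquad\log^{(2t)}N>2^\ell .
\]
Then for every deterministic scheme for $\gamma$-close priors with error
$\epsilon<p$, there are a source $P$ with $H(P)\leq h$ and a message $m$ with
$P(m)\geq p$ such that $|E(m,P)|\geq\ell$. In particular, the encoding length on
$P$ is at least $p\ell$.
\end{theorem}
\begin{proof}
Let $a=\sqrt{\gamma(0)}$ and $p=(a-1)/(2a)$, and let $\ell_0$ be the least
positive integer with $1+2^{-\ell_0}\leq a$. Put $q=2^\ell$, and fix $L\geq1$
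with $q^{L+1}\geq N$. We will use the weights
\[
w_i=2^{-s_i}\quad(0\leq i\leq t),\qquad
v_r=\frac{w_t}{(2q)^r}\quad(1\leq r\leq L+1).
\]
Since $w_{i+1}=w_i/\sqrt{\gamma(s_i)}$ and $\sqrt{\gamma(s_{t-1})}\geq2q$, we
have $w_i\leq a^{-i}$ and $w_t\leq1/(2q)$.

Fix a linear order on $M$. A {\em window} is an increasing tuple
$u=(u_{-t},\ldots,u_t)$ of messages. A {\em tail} is a sequence
$Z=(Z_1,\ldots,Z_L)$ of subsets of $M$ with $|Z_r|\leq2q^r$. The {\em index} of
a message in $Z$ is the least $r$ such that it lies in $Z_r$, or $L+1$ if there
is no such $r$. A window and a tail define a weight function $W$ as follows. The
message $u_i$ has weight $w_{|i|}$, and a message outside the window has weight
$v_r$, where $r$ is its index. Let $P_{u,Z}$ be $W$ normalized to have sum $1$.
The total weight of the window is
\[
\Omega=1+2\sum_{i=1}^tw_i\leq\frac{a+1}{a-1},
\]
which does not depend on $u$ or $Z$.

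\begin{lemma}\label{source-lem}
The sum of $W$ lies in $[\Omega,\Omega+1/q]$. Moreover $P_{u,Z}(u_0)\geq p$, and
$H(P_{u,Z})\leq h$ for a constant $h$ that depends only on $a$.
\end{lemma}
\begin{proof-of-lemma}
For each $r\leq L+1$, at most $2q^r$ messages have index $r$. So the weight
outside the window is at most $\sum_{r\geq1}2^{1-r}w_t=2w_t\leq1/q$. The sum of
$W$ is therefore between $1$ and $\Omega+1\leq1/p$, which gives
$P_{u,Z}(u_0)\geq p$. As all weights are at most $1$, it also gives
\[
H(P_{u,Z})\leq\log\frac1p+\sum_mW(m)\log\frac1{W(m)}.
\]
Since $w\log(1/w)\leq2\sqrt w$, the window contributes at most
$4/(1-a^{-1/2})$ to the last sum. The other messages contribute at most
\[
\sum_{r\geq1}2^{1-r}w_t\left(\log\frac1{w_t}+r\log2q\right)
=2w_t\log\frac1{w_t}+4w_t\log2q\leq4 .
\]
\end{proof-of-lemma}

For a window $u$ and a string $c$ of length less than $\ell$, we define a game
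$G(u,c)$ with $L$ rounds. In round $r$, {\em Challenger} names a set
$X_r\subseteq M$ of size at most $q^{r-1}$, and then {\em Responder} names a set
$Y_r\subseteq M$ of size at most $q^r$. The sets $Z_r=X_r\cup Y_r$ form a tail,
and Responder wins if $E(u_0,P_{u,Z})=c$. The game is finite and has perfect
information, so one of the players has a winning strategy.

\begin{lemma}\label{challenger-lem}
Suppose that, for some window $u$, Challenger has a winning strategy in $G(u,c)$
for every $c$ of length less than $\ell$. Then $|E(u_0,P_{u,Z})|\geq\ell$ for
some tail $Z$.
\end{lemma}
\begin{proof-of-lemma}
We play all of these games at once, with Challenger following a winning strategy
in each. In round $r$, let $X_r^c$ be Challenger's move in $G(u,c)$, and put
$Z_r=\bigcup_cX_r^c$. There are fewer than $q$ strings $c$, so $|Z_r|\leq q^r$,
and we may let Responder answer $Y_r=Z_r$ in every game. All of the games then
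produce the same tail $Z$. Challenger wins each of them, so $E(u_0,P_{u,Z})$
differs from every string of length less than $\ell$.
\end{proof-of-lemma}

We say that an increasing tuple $(m_2,\ldots,m_{j+1})$ {\em follows} the
increasing tuple $(m_1,\ldots,m_j)$ if $m_1<\cdots<m_{j+1}$.

\begin{lemma}\label{responder-lem}
If the window $u'$ follows the window $u$, then there is no $c$ for which
Responder has winning strategies in both $G(u,c)$ and $G(u',c)$.
\end{lemma}
\begin{proof-of-lemma}
Suppose that both strategies exist. We play them against each other with a delay
of one round. Using primes for the moves in $G(u',c)$, let Challenger play
\[
X_1=\{u'_t\},\quad X'_1=\{u_{-t}\},\qquad
X_{r+1}=Y'_r,\quad X'_{r+1}=Y_r\quad(1\leq r<L).
\]
These moves are legal, since $|Y_r|,|Y'_r|\leq q^r$. Let $W,W'$ be the resulting
weight functions and $P,P'$ the resulting priors. Responder wins both games, so
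$E(u_0,P)=E(u'_0,P')=c$.

We claim that for every message $m$, if $w=\max\{W(m),W'(m)\}$, then $W(m)$ and
$W'(m)$ are within a factor $\sqrt{\gamma(\log1/w)}$ of each other. There are
three cases.
\begin{enumerate}
\item If $m$ lies in both windows, then its two weights are $w_j$ and $w_{j+1}$
for some $j<t$. Their ratio is $\sqrt{\gamma(s_j)}$, and $s_j=\log1/w$.
\item If $m=u_{-t}$, then $W(m)=w_t$, while $W'(m)=v_1$ because $m\in X'_1$. The
ratio is $2q$. The case $m=u'_t$ is symmetric.
\item If $m$ lies in neither window, let $r$ and $r'$ be its indices in the two
tails. If $r\geq L$, then $r'\leq r+1$ trivially. If $r<L$ and $m\in Y_r$, then
$m\in X'_{r+1}$. If $r<L$ and $m\in X_r$, then $r\geq2$ and $m\in Y'_{r-1}$. So
$r'\leq r+1$ in every event, and symmetrically $r\leq r'+1$. The ratio is at
most $2q$.
\end{enumerate}
In the last two cases $w\leq w_t$, so
$2q\leq\sqrt{\gamma(s_{t-1})}\leq\sqrt{\gamma(\log1/w)}$. This proves the claim.

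By Lemma~\ref{source-lem}, the sums of $W$ and $W'$ are at least $1$ and are
within a factor $1+1/q\leq a$ of each other. Hence if
$\max\{P(m),P'(m)\}\geq2^{-s}$, then $w\geq2^{-s}$, and $P(m)$ and $P'(m)$ are
within a factor $a\sqrt{\gamma(s)}\leq\gamma(s)$. That is, $P$ and $P'$ are
$\gamma$-close.

Now give Bob the prior $P'$. Since $P(u_0)\geq p>\epsilon$, correctness on the
pair $(P,P')$ forces $D(c,P')=u_0$. Correctness on the pair $(P',P')$ likewise
forces $D(c,P')=u'_0$. But $u'_0=u_1\neq u_0$.
\end{proof-of-lemma}

The last ingredient is the classical bound on colorings of shift
graphs~\cite{eh68,linial92}, whose short proof we include.

\begin{lemma}\label{shift-lem}
Suppose that the increasing $j$-tuples from $M$ are colored with at most $q$
colors, and that no tuple has the same color as a tuple that follows it. Then
$N\leq T_{j-1}(q)$.
\end{lemma}
\begin{proof-of-lemma}
We use induction on $j$, for all $q$ at once. When $j=1$, all messages have
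distinct colors. When $j>1$, give each increasing $(j-1)$-tuple the set of
colors of its increasing extensions by one message on the right. Let
$m_1<\cdots<m_j$. The color of $(m_1,\ldots,m_j)$ lies in the set given to
$(m_1,\ldots,m_{j-1})$, and by hypothesis it does not lie in the set given to
$(m_2,\ldots,m_j)$. So the new coloring satisfies the same hypothesis with at
most $2^q$ colors, and $N\leq T_{j-2}(2^q)=T_{j-1}(q)$.
\end{proof-of-lemma}

To finish, suppose that for every window $u$, Responder has a winning strategy
in some $G(u,c)$, and color $u$ with one such $c$. By
Lemmas~\ref{responder-lem} and~\ref{shift-lem}, we get $N\leq T_{2t}(q)$,
contrary to $\log^{(2t)}N>q$. So there is a window at which Challenger wins
every game. Lemmas~\ref{challenger-lem} and~\ref{source-lem} now give the
theorem, with $m=u_0$.
\end{proof}

\begin{corollary}\label{lb-cor}
Let $\gamma(0)>1$, and let $p$ and $h$ be as in Theorem~\ref{lb-thm}. Let
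$\Lambda(N)$ be the infimum, over deterministic schemes for $\gamma$-close priors
with error less than $p$, of the worst-case encoding length on sources of
entropy at most $h$.
\begin{enumerate}
\item If $\gamma$ is unbounded, then $\Lambda(N)\to\infty$ as $N\to\infty$.
\item If $\gamma(s)=\alpha2^{\delta s}$ for fixed $\alpha>1$ and $\delta>0$,
then $\Lambda(N)\geq2^{\Omega(\log^*N)}$.
\item If $\gamma(s)\geq\beta\geq4^{\ell_0+1}$ for some $s$, however large, then
$\Lambda(N)\geq p\,(\frac12\log\beta-2)$ for all sufficiently large $N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $s_i\to\infty$, in part 3 there is a $t$ with $\gamma(s_{t-1})\geq\beta$.
Apply Theorem~\ref{lb-thm} with $\ell=\lfloor\frac12\log\beta\rfloor-1$. Part 1
follows from part 3.

For part 2, the recurrence gives $\log\gamma(s_i)=(1+\delta/2)^i\log\alpha$. Take
\[
t=\left\lfloor\tfrac14\log^*N\right\rfloor,\qquad
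\ell=\left\lfloor\tfrac12(1+\delta/2)^{t-1}\log\alpha\right\rfloor-1 .
\]
Then $\gamma(s_{t-1})\geq4^{\ell+1}$. Also $\log^{(2t)}N>T_{2t-1}(1)$, which
exceeds $2^\ell$ when $N$ is large.
\end{proof}

In parts 1 and 2, a scheme with shared randomness needs only $O(1)$ bits on the
same sources, by~(\ref{rand-eq}), as long as $\log\gamma(s)=O(1+s)$. Part 3
concerns priors that are $\beta$-close in the original sense. Suppose we are
also promised that they agree within a factor $1.01$ on all messages of
probability at least $\tau$. For $\tau$ small enough in terms of $\beta$, this
promise lets the randomized scheme code sources of bounded entropy with a number
of bits independent of $\beta$. A deterministic scheme still needs
$\Omega(\log\beta)$ bits, however small $\tau$ is.

\subsection{Error-free coding with iterated-logarithmic overhead}\label{ub-sec}
We now return to constant tolerance. The bound below holds for each message
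separately, and averaging over $m$ turns $\log1/P(m)$ into $H(P)$.

\begin{theorem}\label{ub-thm}
There is an absolute constant $c$ such that for every $N$, every $\alpha\geq1$
and every integer $k\geq1$, there is an error-free deterministic scheme for
$\alpha$-close priors in which, whenever $P(m)>0$,
\[
|E(m,P)|\leq(2\alpha\log2k)^{ck}\left(1+\log\frac1{P(m)}\right)+3\log^{(k+2)}N .
\]
\end{theorem}
\begin{proof}
It will be important not to normalize the priors in the recursion, since doing so
could square their ratio at each level. We therefore work with {\em weightings},
that is, nonnegative functions on a finite set. Two weightings are
{\em $\beta$-close} if they are within a factor $\beta$ at every point.

A {\em $\beta$-transfer} on a set $X$ is the following task. Alice holds a
weighting $W$ of $X$ with sum at most $1$, and a point $x$ with $W(x)>0$. Bob
holds a weighting $V$ that is $\beta$-close to $W$, and he must learn $x$. We
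assign this task the {\em cost} $1+\log1/W(x)$.

A {\em script} is a one-way protocol whose steps are transfers and plain bits,
with each plain bit costing $1$. Alice's side of the whole script must be
determined by her input. Bob must always know, from his input and what he has
learned so far, whether the script has ended, what kind of step comes next, and
his weighting for that step if it is a transfer. The cost of a script is the sum
of the costs of its steps.

\begin{lemma}\label{reduce-lem}
Let $\beta\geq1$, $0<\eta\leq1$ and $n\geq1$. A $\beta$-transfer on a set of size
at most $2^n$ can be carried out by a script whose transfers are
$\beta^{1+\eta}$-transfers on a set of size $n$. The cost of the script is at
most
\[
\beta^2\left(10+4\log\beta+\log\frac1\eta\right)
\]
times the cost of the original transfer.
\end{lemma}
\begin{proof-of-lemma}
Identify the set with a subset of $\{0,1\}^n$, and give weight zero to the unused
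strings. For a weighting $U$ and a string $v$ of length at most $n$, let $U(v)$
be the total weight of the $n$-bit extensions of $v$. Then $W(v)$ and $V(v)$ are
within a factor $\beta$ for every $v$. Let $s=\log1/W(x)$.

\smallskip\noindent{\em Contested prefixes.}
For a proper prefix $v$ of $x$, let $v^+$ be the child of $v$ that is a prefix of
$x$, and let $v^-$ be the other child. Call $v$ {\em contested} if
$W(v^-)\geq W(v^+)/\beta^2$. If $v$ is not contested, then
\[
V(v^-)\leq\beta W(v^-)<W(v^+)/\beta\leq V(v^+),
\]
so Bob stays on the path to $x$ by moving to the child that is heavier under $V$.

Let $v_1,\ldots,v_r$ be the contested prefixes in order of length. Let $u_0$ be
the empty string, and put $u_i=v_i^+$. Then
$W(u_{i-1})\geq W(v_i)\geq(1+\beta^{-2})W(u_i)$. We also have $W(u_0)\leq1$,
$W(u_r)\geq2^{-s}$ and $\log(1+\beta^{-2})\geq\beta^{-2}$. Therefore
\begin{equation}\label{count-eq}
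r\leq\beta^2s .
\end{equation}
Put $e_0=0$, and for $i\geq1$ put $e_i=\lfloor\log1/W(u_i)\rfloor$ and
$d_i=e_i-e_{i-1}$. Then $W(u_i)\leq2^{-e_i}$ for all $i\geq0$, each $d_i$ is
nonnegative, and $\sum_id_i\leq s$.

\smallskip\noindent{\em The script.}
There is one round for each $i=1,\ldots,r$, at the start of which Bob knows
$u_{i-1}$ and $e_{i-1}$. For a weighting $U$, define a weighting $U_i$ of the
depths $\{0,\ldots,n-1\}$ by
\[
U_i(j)=\frac\eta2\sum_v\Bigl(2^{e_{i-1}}\min\{U(v0),U(v1)\}\Bigr)^{1+\eta},
\]
where $v$ ranges over the strings of length $j$ that have $u_{i-1}$ as a prefix.
Alice can compute $W_i$, Bob can compute $V_i$, and these are
$\beta^{1+\eta}$-close.

In round $i$, Alice sends the plain bit $1$. She then transfers the depth $|v_i|$
using $W_i$ and $V_i$. Finally she sends the last bit of $u_i$, followed by $d_i$
in unary, which takes $d_i+1$ bits. Bob starts at $u_{i-1}$ and moves to the
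heavier child until he reaches depth $|v_i|$. He leaves no contested prefix on
the way, so he arrives at $v_i$, and thus learns $u_i$ and $e_i$. After round $r$,
Alice sends the plain bit $0$. Bob then follows heavier children from $u_r$ down
to depth $n$, and arrives at $x$.

\smallskip\noindent{\em The transfers are legal.}
We must check that $W_i$ has sum at most $1$. Write $u=u_{i-1}$ and $e=e_{i-1}$.
For each $v$ of length less than $n$ that has $u$ as a prefix, call a child of
$v$ of least $W$-weight {\em light}, choosing one in case of a tie. Then
\[
\sum_jW_i(j)=\frac\eta2\sum_{z\ \mathrm{light}}\bigl(2^eW(z)\bigr)^{1+\eta}
=\frac\eta2\sum_y2^eW(y)
\sum_{\substack{z\ \mathrm{light}\\ z\ \mathrm{a\ prefix\ of}\ y}}
\bigl(2^eW(z)\bigr)^\eta ,
\]
where $y$ ranges over the $n$-bit extensions of $u$. A light child has at most
half of the weight of its parent, so the $l$-th light prefix $z$ of $y$ satisfies
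$2^eW(z)\leq2^{-l}$. The inner sum is therefore at most $1/(2^\eta-1)\leq2/\eta$.
As $\sum_y2^eW(y)=2^eW(u)\leq1$, the total is at most $1$.

\smallskip\noindent{\em The cost.}
Since $v_i$ is contested, both of its children have weight at least
$W(u_i)/\beta^2\geq2^{-e_i-1}/\beta^2$. Keeping only the term $v=v_i$, and using
$\eta\leq1$, we get
\[
W_i(|v_i|)\geq\frac\eta2\left(2^{-d_i-1}\beta^{-2}\right)^2 .
\]
So the transfer in round $i$ costs at most $4+2d_i+4\log\beta+\log1/\eta$, and
the plain bits in that round cost $3+d_i$. By~(\ref{count-eq}), the whole script
costs at most
\[
1+3s+\beta^2s\left(7+4\log\beta+\log\frac1\eta\right)
\leq\beta^2\left(10+4\log\beta+\log\frac1\eta\right)(1+s).
\]
\end{proof-of-lemma}

Once the universe is small, we implement the remaining transfers by universal
hashing~\cite{cw79}, much as in the first scheme of Theorem~\ref{hs-thm}. We use
one hash function for all of them, so that its description is paid for only once.

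\begin{lemma}\label{hash-lem}
A script whose transfers are $\beta$-transfers on a set of size $n$ can be
implemented deterministically with plain bits alone. On an input where the script
has cost $C\geq1$, the implementation uses at most $3\log b+O(C\log2\beta)$ bits,
where $b=\lceil\log2n\rceil$.
\end{lemma}
\begin{proof-of-lemma}
Let the transfers be $(W_i,x_i)$ for $i=1,\ldots,r$; Alice knows all of them in
advance. Define the {\em rivals} of $x_i$ by
\[
R_i=\{y\neq x_i:W_i(y)\geq W_i(x_i)/\beta^2\},\qquad\mbox{so that}\qquad
|R_i|\leq K_i:=\beta^2/W_i(x_i).
\]
Every $y\neq x_i$ outside $R_i$ has smaller weight than $x_i$ under Bob's
weighting. Let $L$ be the least positive integer with $2^L>b\sum_iK_i$. Since
$\sum_iK_i\leq\beta^22^C$, we have $L\leq1+\log b+2\log\beta+C$. Let $F$ be the
field with $2^L$ elements, identified with $\{0,1\}^L$ by a fixed linear map over
the field of two elements.

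Write each point $y$ as a string of $b$ bits, and let $f_y$ be the polynomial of
degree less than $b$ with these bits as coefficients. Distinct polynomials of this
kind agree at fewer than $b$ points of $F$. So Alice can choose $z\in F$ with
$f_y(z)\neq f_{x_i}(z)$ for all $i$ and all $y\in R_i$. For nonzero $g\in F$, hash
$y$ to $gf_y(z)\in\{0,1\}^L$. Let $\ell_i\leq L$ be the length of the shortest
prefix of the hash of $x_i$ that is not a prefix of the hash of any rival.

If $g$ is a uniformly random nonzero element, then so is the difference between
the hashes of $x_i$ and any one rival. Hence
$\Pr[\ell_i>\ell]\leq K_i2^{-\ell}$ for every $\ell\geq0$, and the mean of
$\ell_i$ is at most $\log K_i+3$. Alice can therefore choose $g$ with
$\sum_i\ell_i\leq\sum_i(\log K_i+3)$.

She sends $L$ in unary, followed by $z$ and $g$. She then runs the script,
replacing the $i$-th transfer by $\ell_i$ in unary and the first $\ell_i$ bits of
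the hash of $x_i$. Bob takes the heaviest point whose hash begins with these bits,
which is $x_i$. The header takes $3L+1$ bits, and the rest takes at most
$(7+4\log\beta)C$ bits.
\end{proof-of-lemma}

We can now assemble the scheme. Alice first sends one bit saying whether
$P(m)=0$, and if so she writes out $m$ in full. Otherwise her task is an
$\alpha$-transfer on $M$, of cost $1+\log1/P(m)$.

Let $n=\lceil\log^{(k)}N\rceil$, so that $N\leq T_k(n)$. Apply
Lemma~\ref{reduce-lem} with $\eta=1/k$ in $k$ stages, at each stage replacing
every transfer in the current script. After $j$ stages, the transfers are on sets
of size $T_{k-j}(n)$, and the weightings are within a factor
$\alpha^{(1+1/k)^j}\leq\alpha^3$. Each stage multiplies the cost by at most
\[
A=\alpha^6(10+12\log\alpha+\log k)\leq(2\alpha\log2k)^{O(1)} .
\]
We are left with a script of $\alpha^3$-transfers on a set of size $n$, whose cost
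is at most $A^k(1+\log1/P(m))$. Now apply Lemma~\ref{hash-lem}. Here
$b\leq\log^{(k+1)}N+3$, so $\log b\leq\log^{(k+2)}N+2$, and the stated bound
follows.
\end{proof}

Fixing $k$, or taking $k=\log^*N$, gives the two ends of the trade-off.

\begin{corollary}\label{ub-cor}
Fix $\alpha$. For every fixed $j\geq1$, there is an error-free deterministic
scheme for $\alpha$-close priors with encoding length $O(H(P)+\log^{(j)}N)$.
There is also one whose encoding length is
\[
2^{O(\log^*N\,\cdot\,\log\log\log^*N)}\,(H(P)+1)\qquad\mbox{as }N\to\infty.
\]
\end{corollary}

\paragraph{Computational aspects}
The scheme is explicit, but we do not claim that it is efficient when $N$ is
large. The difficulty is the weighting $U_i$ in Lemma~\ref{reduce-lem}, which is
a sum over an entire subtree. The rest of that reduction needs only the weights
of prefixes of the message and of their siblings.

\section{Suggestions for future work}\label{future-sec}
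The main question left open is whether, for constant tolerance, the encoding
length can be made completely independent of $N$. Our proof needs the tolerance
to grow because of one step. To combine the strategies in
Lemma~\ref{challenger-lem}, Responder must be allowed $q$ times as many messages
as Challenger, where $q$ bounds the number of short codewords. To play the
strategies against each other in Lemma~\ref{responder-lem}, Challenger must catch
up one round later. The sets therefore grow by a factor $q$ per round, so the
weights must shrink at least this fast, and the tolerance must absorb the ratio.
A way to exclude $q$ codewords with a growth rate independent of $q$ would settle
the question. Haramaty and Sudan~\cite{hs16} observed that an error-free scheme
with any dependence on the entropy can be converted to one with linear dependence,
so a superlinear lower bound in $H(P)$ would also suffice. Conversely,
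Corollary~\ref{lb-cor} shows that any scheme whose length is independent of $N$
must exploit the closeness of the priors on arbitrarily improbable messages.

Second, Theorem~\ref{ub-thm} pays a factor polynomial in $\alpha$ at each level
of its recursion, whereas the first scheme of Theorem~\ref{hs-thm} pays only an
additive $O(\log\alpha)$. Our scheme is thus an improvement only when $N$ is very
large compared with $\alpha$. We do not know whether a length of
$O(H(P)+\log\alpha+\log\log\log N)$, with an absolute constant, is possible.

Third, it would be interesting to adapt the games to imperfectly shared
randomness~\cite{cgms17}, where one would like to know the best possible
coefficient of $H(P)$. An encoding is then a function of Alice's random string
rather than one of finitely many codewords, so Lemma~\ref{challenger-lem} does
not apply as it stands.

Finally, can the bound of Theorem~\ref{ub-thm} be achieved with a number of
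queries to the cumulative distribution functions that is polylogarithmic in $N$?
This would also address, for deterministic schemes, the question about efficient
coding raised in~\cite{jkks11,bj19}.

\end{document}
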